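\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^{2}}
\def\eps{\varepsilon}
\def\ST{\frac{7}{2}}
\def\uS{u_{7/2}}
\def\uO{u_{1/2}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Half-space cones with 7/2 frequency]{Half-space cones with 7/2 frequency in the thin obstacle problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the thin obstacle problem in $\R^3$, Savin and Yu showed that half-space solutions are isolated among $\ST$-homogeneous solutions, and they derived rates of convergence to these profiles and a stratification of the corresponding contact points. We give a short proof, based on an energy inequality on the sphere. One of their assertions has to be corrected. On an explicit arc of profiles we obtain the rate $\exp(-c\sqrt{|\log\rho|})$ in place of a power of $\rho$, and an example shows that every power rate can fail there.
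\end{abstract}

\maketitle

\section{Introduction}
The \textit{thin obstacle problem} goes back to Signorini's model of an elastic body resting on a rigid support \cite{Sig}. With zero obstacle, it asks for a function on $B_1\subset\R^n$, even in $x_n$, such that
\begin{equation}\label{TOP}
\begin{cases}
\Delta u\le 0 &\text{ in $B_1$,}\\
u\ge 0 &\text{ on $B_1\cap\{x_n=0\}$,}\\
\Delta u=0 &\text{ in $B_1\setminus\Lambda(u)$,}
\end{cases}
\end{equation}
where $\Lambda(u):=\{u=0\}\cap\{x_n=0\}$ is the \textit{contact set}. Rotations about the $x_n$-axis and multiplication by positive constants preserve \eqref{TOP}. We call these operations \textit{normalizations}.

Solutions are $C^{1,1/2}$ on each side of $\{x_n=0\}$ \cite{AC}. At a contact point $X$, the functions $u(X+\rho\,\cdot)/\|u(X+\rho\,\cdot)\|_{L^2(\partial B_1)}$ converge along subsequences $\rho\to0$ to homogeneous solutions, or \textit{cones} \cite{ACS}. These limits are the \textit{blow-up profiles} at $X$, and their common degree is the \textit{frequency} at $X$. One would like to know which cones exist, and how fast a solution approaches them.

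\subsection{Homogeneous solutions}
In the plane, the possible frequencies are the positive integers and the numbers $2k-\frac12$; see \cite{PSU}. In higher dimensions, the cones with frequency $\frac32$, with even frequency and with odd frequency were classified in \cite{ACS}, \cite{GP} and \cite{FRS}, respectively. Franceschini and Savin \cite{FrSa} excluded the frequencies in $(2k,2k+1)$, and found cones in $\R^3$ whose frequencies do not occur in the plane. The first planar frequency not covered by these classifications is $\ST$.

\subsection{Convergence to blow-up profiles}
The profile is unique, with a rate of convergence, at points of frequency $\frac32$ and at points of integer frequency \cite{ACS,GP,CSV1,FRS,SY2}. Franceschini and Serra \cite{FrSe} obtained an expansion of the solution at all free boundary points outside a set of dimension $n-3$. For frequency $\ST$ in $\R^3$, Savin and Yu \cite{SY} treated every point at which some profile is a half-space cone. Their work is the subject of this paper.

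\subsection{Main results}
Let $n=3$. We write $(r,\theta)$, with $\theta\in(-\pi,\pi]$, for polar coordinates in the $(x_2,x_3)$-plane, and $u_\nu:=r^\nu\cos(\nu\theta)$. Up to a normalization, the half-space cones with frequency $\ST$ form the compact family
\[
\cF_1:=\Big\{\uS+a_1x_1u_{5/2}+a_2\big(x_1^2-\tfrac15r^2\big)u_{3/2}:\ 0\le a_2\le5,\ a_1^2\le\Gamma(a_2)\Big\},
\]
where $\Gamma(a_2):=\min\{4a_2(1-\frac15a_2),\ \frac{24}{25}a_2(\ST-\frac3{10}a_2)\}$. The members that vanish along a ray in $\{x_2>0,\ x_3=0\}$ form the arc
\[
\cF_*:=\big\{p\in\cF_1:\ a_2\ge\tfrac54,\ a_1^2=4a_2(1-\tfrac15a_2)\big\}.
\]
Let $\Lambda^{HS}_{7/2}(u)$ be the set of contact points at which some blow-up profile lies in $\cF_1$ up to a normalization. Constants that do not depend on the solution or on the profile are called \textit{universal}.

\begin{thm}\label{Isolation}
There is a universal $d_0>0$ with the following property. If $u$ is a $\ST$-homogeneous solution to \eqref{TOP} in $\R^3$, and $|u-p|\le d_0$ in $B_1$ for some $p\in\cF_1$, then $u\in\cF_1$ up to a normalization.
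\end{thm}

\begin{thm}\label{Rate}
Let $u$ solve \eqref{TOP} in $B_1\subset\R^3$, and let $0\in\Lambda^{HS}_{7/2}(u)$. After a normalization of $u$, there is $p\in\cF_1$ such that, as $\rho\to0$, the quantity $\rho^{-7/2}\sup_{B_\rho}|u-p|$ is
\begin{enumerate}
\item $O(|\log\rho|^{-c_0})$ if $p=\uS$;
\item $O(\rho^{c_0})$ if $p\ne\uS$ and $p\notin\cF_*$;
\item $O\big(\exp(-c_0\sqrt{|\log\rho|})\big)$ if $p\in\cF_*$.
\end{enumerate}
Here $c_0>0$ is universal.
\end{thm}

\begin{thm}\label{Strat}
If $u$ solves \eqref{TOP} in $B_1\subset\R^3$, then $\Lambda^{HS}_{7/2}(u)=\Sigma_0\cup\Sigma_1$, with $\Sigma_0$ locally discrete and $\Sigma_1$ locally contained in a $C^{1,\log}$ curve.
\end{thm}

These are Theorems 1.1--1.3 of \cite{SY}, with one difference: there the power rate (2) is asserted for $p\in\cF_*$ as well. We do not prove that assertion, because it is false.

\begin{thm}\label{Slow}
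Let $p_*\in\cF_*$ be the profile with $(a_1,a_2)=(0,5)$. There is a solution $u$ to \eqref{TOP} in $B_1\subset\R^3$ such that $u-p_*=o(|x|^{7/2})$ as $x\to0$, while $u-p_*=O(|x|^{7/2+\alpha})$ holds for no $\alpha>0$.
\end{thm}

\begin{rem}
The discrepancy can be traced to the end of the proof of \cite[Lemma 4.4]{SY}, where a lower bound $c\eps/|\log\eps|$ is obtained and then used as $c\eps$. This logarithm reappears in \eqref{Loj3} below. Our numbering for \cite{SY} follows the arXiv version.
\end{rem}

The proof in \cite{SY} is an improvement of flatness, with several regimes and several families of corrected profiles. We work instead on one sphere at a time. Let $\|\cdot\|$ be the norm of $L^2(\Sph)$, let $E:=\Sph\cap\{x_3=0\}$, and set
\[
L:=-\Delta_{\Sph}-\tfrac{63}{4},\qquad F(v):=\int_{\Sph}|\nabla v|^2-\tfrac{63}{4}v^2.
\]
We say that $v\in H^1(\Sph)$ is a \textit{solution with error $h\in L^2(\Sph)$} if
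\begin{equation}\label{SphTOP}
v\ge0\text{ on }E,\qquad Lv=h+\mu,\qquad \int v\,d\mu=0,
\end{equation}
for a measure $\mu\ge0$ on $E$. The traces of $\ST$-cones are the solutions with $h=0$. Our main lemma is an inequality of \L ojasiewicz type.

\begin{lem}\label{Main}
There are universal constants $\delta_0>0$ and $C$ such that the following holds. Let $p\in\cF_1$, and let $v$ be a solution with error $h$. If $\|v-p\|+\|h\|\le\delta_0$, then
\begin{equation}\label{Loj1}
F(v)\le C\|h\|^{36/35}.
\end{equation}
If $p\ne\uS$ and $\|v-p\|+\|h\|$ is small enough, depending on $p$, then
\begin{align}
F(v)&\le C\|h\|^2 &&\text{if }p\notin\cF_*,\label{Loj2}\\
F(v)&\le C\|h\|^2\,\big|\log\|h\|\big| &&\text{if }p\in\cF_*.\label{Loj3}
\end{align}
\end{lem}

The idea is to bound the mismatch between the contact set of $v$ and a half-equator. Suppose that the contact set has a single endpoint near one of the two ends of the half-equator. A rotation then removes the mismatch at that end, and one explicit test function controls all the rest. Otherwise $p=\uS$, and the square of the complex gradient has five real zeros near each end. Green's formula shows that these two groups of zeros would be mirror images if $h$ were negligible, and their order forbids this.

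Several ingredients come from \cite{SY}: a test function with favorable signs (Lemma 4.3 there), fluxes against singular harmonic functions (Lemma 5.5), and the count of the roots of a quintic (Lemma B.1, extended in \cite{LY}). Replacing a function near the equator is an idea from \cite{SY2}. The passage from an energy inequality to convergence is due to Simon \cite{Si}; constrained inequalities of this type for obstacle problems appear in \cite{CSV2}. The factorization in Lemma \ref{Factor} is the similarity principle of Bers and Vekua \cite{V}. What is new is the choice of rotation together with the use of this factorization on $v$ itself. They make the corrected profiles and the planar problem with data at infinity unnecessary. No result of \cite{SY} is assumed.

Section 2 contains preliminaries. The bound on the mismatch is proved in Section 3, and Lemma \ref{Main} in Section 4. Theorems \ref{Isolation}--\ref{Strat} follow in Section 5. Theorem \ref{Slow}, which is not needed for them, is proved in the Appendix.

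\section{Preliminaries}
All functions are even in $x_3$. On $\{x_3=0\}$, the symbol $\partial_3$ denotes the derivative from above. The constants $C$ and $c$ are universal unless we say otherwise. We use three standard facts \cite{AC,ACS,PSU}.
\begin{enumerate}
\item[(S1)] A solution in $B_1$ satisfies $\|u\|_{C^{1,1/2}(B_{1/2}\cap\{x_3\ge0\})}\le C\|u\|_{L^2(B_1)}$.
\item[(S2)] If $w$ is a difference of two solutions, then $w\Delta w\ge0$ and $|w|$ is subharmonic. Hence $\|w\|_{L^\infty}$ and $\|\nabla w\|_{L^2}$ on a compact set are controlled by $\|w\|_{L^2}$ on a neighborhood of that set.
\item[(S3)] For $X\in\Lambda(u)$, the quotient $\rho\int_{B_\rho(X)}|\nabla u|^2/\int_{\partial B_\rho(X)}u^2$ is non-decreasing in $\rho$. Its limit as $\rho\to0$ is the frequency at $X$.
\end{enumerate}

\subsection{The Weiss energy and the problem on the sphere}
For a solution $u$ in $B_1$, put $u_{(\rho)}:=\rho^{-7/2}u(\rho\,\cdot)$ and
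\[
U(t):=u_{(e^{-t})}\big|_{\Sph},\qquad W(t):=\cW(u_{(e^{-t})}),\qquad
\cW(w):=\int_{B_1}|\nabla w|^2-\ST\int_{\partial B_1}w^2.
\]
The monotonicity formula of Weiss \cite{W}, in the form given in \cite{GP}, reads
\begin{equation}\label{Weiss}
W'(t)=-2\|U_t\|^2.
\end{equation}
If the frequency at $0$ is $\ST$, then $W\ge0$ by (S3).

\begin{lem}\label{Slice}
For each integer $n\ge1$ there is $t\in(n,n+1)$ such that $U(t)$ is a solution with error $h$, where
\[
\|h\|^2\le C\big(W(n)-W(n+1)\big)\qquad\text{and}\qquad 8W(t)\le F(U(t)).
\]
\end{lem}

\begin{proof}
Off the equator, $LU=h:=U_{tt}-8U_t$. Apply (S2) to $(u_{(\rho)}-u)/(\rho-1)$ on annuli and let $\rho\to1$. With \eqref{Weiss}, this gives
\[
\int_{n+1/3}^{n+2/3}\|h\|^2\,dt\le C\int_n^{n+1}\|U_t\|^2\,dt\le C\big(W(n)-W(n+1)\big).
\]
For almost every $t$, \eqref{SphTOP} holds with $\mu=-2\partial_3U\,ds|_E$. Since $u\Delta u=0$, we have $W=-\int UU_t$. Differentiating and using \eqref{Weiss}, we get $\int UU_{tt}=\|U_t\|^2$. Hence $F(U)=\int hU=\|U_t\|^2+8W$ for almost every $t$.
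\end{proof}

If $v$ satisfies \eqref{SphTOP} and $\zeta\in H^1(\Sph)$, expanding $F$ around $v$ gives
\[
F(v)=F(\zeta)+2\int h(v-\zeta)-F(v-\zeta)-2\int\zeta\,d\mu.
\]
The interpolation inequality $(1+\frac{63}4)\|w\|^2\le\|\nabla w\|^2+C\|w\|_{L^1}^2$ then yields
\begin{equation}\label{Compare}
F(v)\le F(\zeta)+\|h\|^2+C\|v-\zeta\|_{L^1}^2-2\int\zeta\,d\mu.
\end{equation}

Next we move the error away from the equator. Fix a small universal $\eta>0$ such that $\chi:=(1+\frac{63}4)\mathbf 1_{\{|x_3|\ge\eta\}}$ satisfies $F(\zeta)+\int\chi\zeta^2\ge\frac12\|\zeta\|_{H^1}^2$ for all $\zeta$.

\begin{defi}
A solution with error $h$ is \textit{reduced} if $h=0$ in $\{|x_3|<\eta\}$. In this case we write $\kappa:=\|h\|$.
\end{defi}

\begin{lem}\label{Reduce}
Given a solution $v$ with error $h$, there is a reduced solution $\bar v$ with error $\bar h$ such that
\[
\|\bar h\|+\|v-\bar v\|\le C\|h\|\qquad\text{and}\qquad F(v)\le F(\bar v)+C\|h\|^2.
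\]
\end{lem}

\begin{proof}
Let $\bar v$ minimize $F(\zeta)+\int\chi(\zeta-v)^2$ under the constraint $\zeta\ge0$ on $E$. It satisfies \eqref{SphTOP} with error $\bar h=\chi(v-\bar v)$ and some measure $\bar\mu$. The difference $w=v-\bar v$ solves $Lw+\chi w=h+\mu-\bar\mu$, and $\int w\,d(\mu-\bar\mu)\le0$. Testing with $w$ gives $\|w\|_{H^1}\le2\|h\|$. Now use \eqref{Compare} with $\zeta=\bar v$.
\end{proof}

The $\ST$-homogeneous extension of a reduced solution solves \eqref{TOP} near $E$. By (S1), its $C^{1,1/2}$ norm in $\Sph\cap\{0\le x_3\le\eta/2\}$ is at most $C\|v\|$, and $\mu=-2\partial_3v\,ds|_E$. In particular, reduced solutions that converge in $L^2$ converge in $C^1$ on this set.

\subsection{Slit domains and half-space cones}
The \textit{slit} is $\cS:=\{x_2\le0,\ x_3=0\}$. We split the equator into the arcs $S:=E\cap\cS$ and $N:=E\setminus\cS$. Their endpoints $P^\pm:=(\pm1,0,0)$ are the \textit{poles}.

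For each integer $k\le3$, define
\[
e_k:=u_{k+1/2}\sum_{0\le2j\le3-k}c_j\,x_1^{3-k-2j}r^{2j},\qquad c_0=1,\quad
c_{j+1}=-\frac{(3-k-2j)(2-k-2j)}{4(j+1)(j+k+\frac32)}\,c_j.
\]
This function is $\ST$-homogeneous and harmonic off $\cS$. It vanishes on $\cS\cap\{r>0\}$, and it has parity $(-1)^{3-k}$ in $x_1$. In particular,
\[
e_3=\uS,\quad e_2=x_1u_{5/2},\quad e_1=(x_1^2-\tfrac15r^2)u_{3/2},\quad e_0=(x_1^3-x_1r^2)\uO.
\]

For $k\ge0$, let $\cH_{k+1/2}$ be the space of continuous $(k+\frac12)$-homogeneous functions that vanish on $\cS$ and are harmonic elsewhere. By separation of variables (see also \cite{DS}), the traces of these spaces are the eigenspaces of the Dirichlet Laplacian on even functions in $\Sph\setminus S$. The kernel of $L$ there is $\cH:=\cH_{7/2}=\operatorname{span}\{e_0,e_1,e_2,e_3\}$.

For $q=a_0e_3+a_1e_2+a_2e_1$ we have
\begin{equation}\label{Forms}
\begin{aligned}
q&=r^{3/2}\big[(a_0-\tfrac15a_2)r^2+a_1x_1r+a_2x_1^2\big]&&\text{on }N,\\
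-\partial_3q&=r^{1/2}\big[(\tfrac72a_0-\tfrac3{10}a_2)r^2-\tfrac52a_1x_1r+\tfrac32a_2x_1^2\big]&&\text{on }S.
\end{aligned}
\end{equation}
An element of $\cH$ that solves \eqref{TOP} has no $e_0$ component, since $e_0$ dominates near the poles and is odd in $x_1$. Both quadratic forms in \eqref{Forms} must then be non-negative. Thus the nonzero solutions in $\cH$ are exactly the positive multiples of elements of $\cF_1$.

Let $p\in\cF_1$ with $a_1\ge0$ and $a_2>0$. The two expressions in $\Gamma$ cross at $a_2=\frac54$. The first form in \eqref{Forms} can therefore degenerate only if $a_2\ge\frac54$, and the second only if $a_2\le\frac54$. Computing the double roots, we find:
\begin{equation}\label{Zeros}
\begin{aligned}
&\text{a zero of $p$ in $N$ has } x_1\le0 \text{ and } (x_1/r)^2=\tfrac1{a_2}-\tfrac15\le\tfrac35;\\
&\text{a zero of $\partial_3p$ in $S\setminus\{P^\pm\}$ has } x_1>0 \text{ and } (x_1/r)^2=\tfrac7{3a_2}-\tfrac15\ge\tfrac53.
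\end{aligned}
\end{equation}
A zero of the first kind exists exactly when $p\in\cF_*$.

\section{Dichotomy near $\cF_1$}
All solutions in this section are reduced.

\subsection{The mismatch}
We measure the failure of $v$ to be a half-space solution by
\[
M(v):=\int_Nr^{1/2}\,d\mu+\int_Sr^{-1/2}v\,ds.
\]
We say that the mismatch is \textit{carried by} a set $Z\subset E$ if $\mu=0$ on $N\setminus Z$ and $v=0$ on $S\setminus Z$. We shall use the fixed set
\[
Z:=\big\{x\in E:\ x_1\ge\tfrac54r\big\}\cup\big\{x\in N:\ -r\le x_1\le\tfrac1{10}r\big\}.
\]
Its interior contains $P^+$ and the zeros described in \eqref{Zeros}.

\begin{lem}\label{Linear}
Let $q$ be the $L^2(\Sph)$-projection of $v$ onto $\cH$.
\begin{enumerate}
\item We have $\|v-q\|_{L^1(\Sph)}\le C(\kappa+M(v))$.
\item If the mismatch is carried by $Z$, then $M(v)\le C\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta\in H^1_0(\Sph\setminus S)$ solve $L\zeta=\varphi$ off $S$, with $\|\varphi\|_{L^\infty}+\|\zeta\|\le C$. Since $|\zeta|$ is a subsolution on $\Sph$, it is bounded, and so is $\Delta_{\Sph}\zeta$ off $S$. From $\uO\ge|x_3|/2$ we see that $16\uO-x_3^2$ is non-negative and satisfies $-\Delta_{\Sph}(16\uO-x_3^2)\ge2$ off $S$. Comparison gives $|\zeta|\le C\uO$. Hence $|\zeta|\le Cr^{1/2}$ on $N$ and $|\partial_3\zeta|\le Cr^{-1/2}$ on $S$. Green's formula, with logarithmic cutoffs at the poles, now gives
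\begin{equation}\label{Green}
\int_{\Sph}v\varphi=\int_{\Sph}h\zeta+\int_N\zeta\,d\mu+2\int_Sv\,\partial_3\zeta\,ds.
\end{equation}

For (1), let $\varphi$ be $\operatorname{sign}(v-q)$ minus its projection onto $\cH$. Such a $\zeta$ exists by the Fredholm alternative. The left side of \eqref{Green} equals $\|v-q\|_{L^1}$, and the right side is at most $C(\kappa+M(v))$.

For (2), take $\varphi=0$ and $\zeta=e_0+\frac1{10}e_3$. Then
\[
\zeta=r^{1/2}\big(x_1^3-x_1r^2+\tfrac1{10}r^3\big)\text{ on }N,\qquad
2\partial_3\zeta=r^{-1/2}\big(x_1^3-x_1r^2-\tfrac7{10}r^3\big)\text{ on }S.
\]
The first cubic is positive on $Z$. The second is positive on $Z\cap S$, because $(\frac54)^3-\frac54=\frac{45}{64}>\frac7{10}$. So \eqref{Green} gives $cM(v)\le-\int h\zeta\le C\kappa$.
\end{proof}

\subsection{The contact set near the poles}
To study both poles at $P^+$, we set $v^\pm(x):=v(\pm x_1,x_2,x_3)$. We use the conformal coordinate $z=s+iy$ defined by $x=(\cos s,\sin s,\sinh y)/\cosh y$. Near $z=0$, the slit is $\{s\le0,\ y=0\}$ and $x_2+ix_3=z+O(|z|^3)$. Rotations about the $x_3$-axis are real translations.

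Let $\psi(y)$ be the even solution of $\psi''+\frac{63}4(\cosh y)^{-2}\psi=0$ with $\psi(0)=1$. In a small disc around $0$, define
\[
w^\pm:=v^\pm/\psi,\qquad \Phi^\pm:=(w^\pm_s-iw^\pm_y)^2.
\]
We drop the signs when they play no role. On the real axis, $w_y\ne0$ forces $w=0$, and hence $w_s=0$. Thus $\Phi$ is real on the axis and continuous across it, and on the axis
\begin{equation}\label{Signs}
\Phi<0\ \Longrightarrow\ w=0,\qquad\qquad \Phi\ge0\ \Longrightarrow\ w_y=0.
\end{equation}

\begin{lem}\label{Factor}
Suppose that $v_n\to p\in\cF_1$ in $L^2(\Sph)$. Along a subsequence, and in a fixed disc around $0$, we have
\[
\Phi_n^\pm=g_n^\pm Q_n^\pm.
\]
Here $Q_n^\pm$ are real monic polynomials whose roots tend to $0$. Their degree is $5$ if $p=\uS$, and $1$ otherwise. The functions $g_n^\pm$ are positive on the real axis, and converge uniformly to continuous functions without zeros.
\end{lem}

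\begin{proof}
Off the real axis, $\Delta w_n=-2(\psi'/\psi)\partial_yw_n$. Therefore $\partial_{\bar z}\Phi_n=A_n\Phi_n$ with $|A_n|\le C$, where we set $A_n=0$ at the zeros of $\Phi_n$. Let $\sigma_n$ be the Cauchy transform of $A_n$ over the disc, so that $\partial_{\bar z}\sigma_n=A_n$. These functions are bounded in $C^{1/2}$, and we may assume that they converge uniformly. Like $\Phi_n$, they satisfy $\sigma_n(\bar z)=\overline{\sigma_n(z)}$.

The function $H_n=e^{-\sigma_n}\Phi_n$ is continuous, and holomorphic off the real axis. Hence it is holomorphic in the disc, and it is real on the axis. As $v_n\to p$ in $C^1$, the $H_n$ converge uniformly. The modulus of the limit is comparable to $|\nabla(p^\pm/\psi)|^2$. Near $0$, this is comparable to $|z|^5$ if $p=\uS$, and to $|z|$ if $a_2>0$. Hurwitz's theorem gives the factorization in a smaller disc. The sign of $g_n$ follows from $\Phi=(\partial_sp^\pm)^2>0$ for the limit at small $s>0$.
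\end{proof}

Call a pole \textit{simple} for $v_n$ if the corresponding $Q_n$ changes sign exactly once on $\R$. By \eqref{Signs}, we then have $v_n=0$ to the left of the sign change and $\mu_n=0$ to its right.

If a pole is not simple, let $s_1<s_3<s_4$ be the first three sign changes. By \eqref{Signs}, $w_n(s_1)=w_n(s_3)=0$, and $\partial_yw_n=0$ on $[s_1,s_3]$. Rolle's theorem gives a zero $s_2\in(s_1,s_3)$ of $Q_n$, and its order is even. All five roots are now accounted for:
\begin{equation}\label{Quintic}
Q_n=(z-s_1)(z-s_2)^2(z-s_3)(z-s_4),\qquad s_1<s_2<s_3<s_4.
\end{equation}

\subsection{The dichotomy}

\begin{prop}\label{Dichotomy}
Suppose that $v_n\to p\in\cF_1$ in $L^2(\Sph)$. After passing to a subsequence, possibly reflecting $v_n$ and $p$ in $x_1$, and rotating each $v_n$ by an angle $o(1)$, the following holds. We have $v_n(P^-)=0$ and $\nabla v_n(P^-)=0$, and
\begin{enumerate}
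\item either the mismatch of each $v_n$ is carried by $Z$, so that $M(v_n)\le C\kappa_n$;
\item or $p=\uS$ and $M(v_n)\le C'\kappa_n^{4/5}$, with $C'$ independent of $n$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: A simple pole.}

If $p\neq\uS$, both poles are simple, and we reflect so that $a_1\ge0$. If $p=\uS$, we pass to a subsequence and reflect so that either $P^-$ is simple for all $n$, or neither pole is simple for any $n$. In all cases, rotate $v_n$ so that the first sign change of $Q_n^-$ is at $0$. Then $v_n$ and its gradient vanish at $P^-$.

Suppose that $P^-$ is simple. There is then no mismatch in a fixed neighborhood of $P^-$. On the closure of the rest of $E\setminus Z$, we have $p>0$ on $N$ and $\partial_3p<0$ on $S$, by \eqref{Forms} and \eqref{Zeros}. These inequalities pass to $v_n$ by $C^1$ convergence. So the mismatch is carried by $Z$, and Lemma \ref{Linear} gives (1).

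\smallskip
\textit{Step 2: Blow-up when neither pole is simple.}

Now $p=\uS$, and both $Q_n^\pm$ have the form \eqref{Quintic}. Let $\eps_n>0$ be the largest modulus of their roots. By \eqref{Signs} and $C^1$ convergence, the mismatch is carried by the arcs $\{|s|\le\eps_n\}$ at the two poles. There $|\nabla w_n|\le C'\eps_n^{5/2}$ and $|w_n|\le C'\eps_n^{7/2}$, so that
\[
M(v_n)\le C'\eps_n^4.
\]
It remains to show that $\liminf\kappa_n/\eps_n^5>0$. Suppose instead that $\kappa_n=o(\eps_n^5)$ along a subsequence.

In the upper half-disc, $\partial_sw_n-i\partial_yw_n$ is a continuous branch of $\sqrt{g_nQ_n}$. Hence, along a further subsequence,
\[
\eps_n^{-7/2}v_n^\pm(\eps_nz)\to V^\pm\ \text{ in }C^1_{loc}(\{y\ge0\}),\qquad (V^\pm_s-iV^\pm_y)^2=R^\pm.
\]
Here $R^\pm$ is a positive multiple of a polynomial as in \eqref{Quintic}, with roots $s_1^\pm\le s_2^\pm\le s_3^\pm\le s_4^\pm$. We also know that
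\begin{equation}\label{LimitData}
s_1^-=0,\qquad \max_{j,\pm}|s_j^\pm|=1,\qquad V^\pm(s_1^\pm)=V^\pm(s_3^\pm)=0.
\end{equation}
Expand $\sqrt{R^\pm}$ at infinity, and use that $V^\pm=0$ on $(-\infty,-1)$. For $|z|>1$ this gives, with real coefficients $A_j^\pm$,
\[
V^\pm=\operatorname{Re}\sum_{j\le3}A_j^\pm z^{j+1/2},\qquad
zR^\pm(z)=G^\pm(z)^2,\qquad G^\pm(z):=\sum_{j\le3}(j+\tfrac12)A_j^\pm z^j.
\]

\smallskip
\textit{Step 3: Matching the two poles.}

For $-4\le k\le1$, consider the conformally invariant flux
\[
J_k^\pm:=\int_{\{|z|=2\eps_n,\ y>0\}}\big(e_k\,\partial_\nu v_n^\pm-v_n^\pm\,\partial_\nu e_k\big),
\]
where $\nu$ points away from $0$. Apply Green's formula to $v_n$ and $e_k$ on the upper hemisphere, with the two half-discs of radius $2\eps_n$ removed. The equator contributes nothing, since there is no mismatch outside these half-discs. The function $e_k$ is bounded on the support of $h_n$, and has parity $(-1)^{3-k}$. Therefore
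\[
J_k^+-(-1)^kJ_k^-=O(\kappa_n)=o(\eps_n^{4+k}).
\]
On the other hand, $\eps_n^{-k-1/2}e_k(\eps_nz)\to\operatorname{Re}z^{k+1/2}$ in $C^1$ near the half-circle $|z|=2$. By orthogonality of the cosines,
\[
\eps_n^{-4-k}J_k^\pm\to-\tfrac\pi2(2k+1)A^\pm_{-k-1}.
\]
We conclude that $A_j^-=(-1)^{j+1}A_j^+$ for $-2\le j\le3$. In other words, $G^-(z)=-G^+(-z)+O(|z|^{-3})$. The polynomial $R^-(z)+R^+(-z)$ is then $O(|z|^{-1})$ at infinity, so it vanishes.

\smallskip
\textit{Step 4: The order of the roots.}

Listing the roots of $R^-(z)=-R^+(-z)$ in increasing order, we get
\begin{equation}\label{Mirror}
(s_1^-,s_2^-,s_2^-,s_3^-,s_4^-)=(-s_4^+,-s_3^+,-s_2^+,-s_2^+,-s_1^+).
\end{equation}
Thus $s_2^\pm=s_3^\pm$. If $s_1^\pm<s_3^\pm$, then $R^\pm>0$, and so $V_s^\pm\ne0$, between these two points. This contradicts \eqref{LimitData} and Rolle's theorem. Hence the first four roots of each $R^\pm$ coincide. By \eqref{Mirror}, so do the last four. Since $s_1^-=0$, all the roots are $0$, contrary to \eqref{LimitData}.
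\end{proof}

\section{The energy inequality}

\begin{proof}[Proof of Lemma \ref{Main}]
By Lemma \ref{Reduce}, it suffices to treat reduced solutions. Since $\cF_1$ is compact, it is enough to take any sequence of reduced solutions $v_n\to p\in\cF_1$ with $\kappa_n\to0$, and to prove the bounds along a subsequence. The constant must be independent of $n$ in \eqref{Loj1}, and universal in \eqref{Loj2} and \eqref{Loj3}.

Reflections and rotations do not change $F$ or $\kappa$, so we may assume the conclusion of Proposition \ref{Dichotomy}. We drop the index $n$. Let $q$ be the projection of $v$ onto $\cH$, let $a_3$ be its $e_0$-coefficient, and put
\[
m:=\|v-q\|_{L^1(\Sph)}\le C(\kappa+M),\qquad M:=M(v).
\]
Note that $q\to p$ and $m\to0$. If $m=0$, then $F(v)=F(q)=0$. So we assume $m>0$, which implies $\kappa>0$. With $q_-:=\max\{-q,0\}$, inequality \eqref{Compare} gives
\begin{equation}\label{Basic}
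F(v)\le C(\kappa+M)^2+2M\sup_N\big(r^{-1/2}q_-\big).
\end{equation}

\smallskip
\textit{Step 1: The general bound.}

Set $\rho:=m^{2/7}$. Both $v$ and $q-a_3e_0$ are $O(r^{3/2})$ near $P^-$. Integrating over the cap of radius $\rho$ at $P^-$, we get $c|a_3|\rho^{5/2}\le m+C\rho^{7/2}$. Thus $|a_3|\le C\rho$, and $|q|\le C\rho r^{1/2}$ wherever $r\le\rho$.

Now take $x\in N$ with $r(x)\ge\rho$. On the upper half-disc of radius $\rho/2$ centered at $x$, the $C^{1/2}$ seminorm of $\nabla(v-q)$ is at most $C(1+|a_3|/\rho)\le C$. Since $v(x)\ge0$, interpolation gives
\[
q_-(x)\le|v-q|(x)\le C(\rho^{-2}m+\rho^{3/2})\le C\rho^{3/2}\le C\rho\,r(x)^{1/2}.
\]
So the supremum in \eqref{Basic} is at most $Cm^{2/7}$. In both cases of Proposition \ref{Dichotomy} we have $\kappa+M\le C'\kappa^{4/5}$. Hence $F(v)\le C'\kappa^{\frac45\cdot\frac97}$, which is \eqref{Loj1}.

\smallskip
\textit{Step 2: The case $p\ne\uS$, $p\notin\cF_*$.}

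For every $p\neq\uS$, the mismatch is carried by $Z$, and $m+M\le C\kappa$. In the cap $\{x_1<0,\ r<\eta/2\}$, the function $v-q$ vanishes on $S$ and solves $L(v-q)=0$ off $S$. Let $\omega(x_1)$ be a fixed cutoff supported in this cap and equal to $1$ near $P^-$. Apply Green's formula to $v-q$ and $\omega e_{-1}$ outside a shrinking cap at $P^-$. In the limit, only the term $a_3e_0$ contributes to the flux, and we obtain
\[
\pi|a_3|=\Big|\int_{\Sph\setminus S}(v-q)\,L(\omega e_{-1})\Big|\le Cm\le C\kappa.
\]
If $p\notin\cF_*$, the first quadratic form in \eqref{Forms} for $p$ is positive on $\overline N$. Thus $q-a_3e_0\ge0$ on $N$ for large $n$, and $q_-\le C\kappa r^{1/2}$. Now \eqref{Basic} gives \eqref{Loj2}.

\smallskip
\textit{Step 3: The case $p\in\cF_*$.}

The form now vanishes at a single point $A\in N$, and $r(A)^2\ge\frac58$ by \eqref{Zeros}. Fix a disc $D$ of small universal radius centered at $A$. Outside $\frac12D$ we still have $q_-\le C\kappa r^{1/2}$ on $N$ for large $n$.

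In $D$ we have $L(v-q)=\mu$, with $\mu(D)+\|v-q\|_{L^1}\le C\kappa$. So $v-q$ is the Green potential of $\mu$ in $D$, plus a function that is $O(\kappa)$ in $\frac34D$. The Green function has a logarithmic singularity. Hence the mean of $|v-q|$ over any disc of radius $\kappa$ centered in $\frac12D$ is at most $C\kappa|\log\kappa|$. Since $v-q$ is uniformly Lipschitz in $D$, we get $q_-\le|v-q|\le C\kappa|\log\kappa|$ on $N\cap\frac12D$. Then \eqref{Basic} gives \eqref{Loj3}.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{Isolation}]
If the theorem fails, there are $\ST$-cones converging to some $p\in\cF_1$, none of which lies in $\cF_1$ up to a normalization. Their traces $v_n$ are reduced solutions with $\kappa_n=0$. By Proposition \ref{Dichotomy}, we have $M(v_n)=0$ along a subsequence, after a rotation and possibly a reflection. Lemma \ref{Linear} gives $v_n\in\cH$, so $v_n$ is a positive multiple of an element of $\cF_1$. As $\cF_1$ is invariant under the reflection, this is a contradiction.
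\end{proof}

The next proposition is the standard consequence of \eqref{Loj1}.

\begin{prop}\label{Stable}
There is a universal $d_1>0$ such that the following holds. Let $u$ solve \eqref{TOP} in $B_1$, with $\|u-p\|_{L^2(B_1)}\le d\le d_1$ for some $p\in\cF_1$.
\begin{enumerate}
\item If $W(T)\ge0$, then $\|U(t)-p\|\le Cd^{1/36}$ for $1\le t\le T$.
\item If $W(t)\ge0$ for all $t$, then $U(t)$ converges to a cone $p_\infty$ that lies in $\cF_1$ up to a normalization. For $t\ge n\ge1$,
\[
\|U(t)-p_\infty\|\le CW(n)^{1/36}\le Cn^{-1/34}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $W_n:=W(n)$ and $\beta_n:=(W_n-W_{n+1})^{1/2}$. By (S2) and $\cW(p)=0$, we have $\|U(1)-p\|\le Cd$ and $W_1\le Cd$. By \eqref{Weiss}, $\|U(t)-U(n)\|\le\beta_n$ for $t\in[n,n+1]$.

Suppose that $W_{n+1}\ge0$ and $\|U(n)-p\|\le\delta_0/2$. Then $\beta_n\le Cd^{1/2}$, so Lemma \ref{Main} applies at the time $t$ given by Lemma \ref{Slice}. Therefore
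\begin{equation}\label{Recursion}
W_n=W_{n+1}+\beta_n^2\le\tfrac18F(U(t))+\beta_n^2\le C\beta_n^{36/35}.
\end{equation}
By concavity, this implies
\begin{equation}\label{Telescope}
W_n^{1/36}-W_{n+1}^{1/36}\ge\tfrac1{36}W_n^{-35/36}\beta_n^2\ge c\beta_n.
\end{equation}
(If $W_n=0$, then $\beta_n=0$ and the outer inequality is trivial.) Summing, we see by induction that $\|U(n)-p\|\le Cd^{1/36}\le\delta_0/2$ for all $n\le T$. The last incomplete time interval adds at most $W_1^{1/2}$. This proves (1).

In case (2), summing \eqref{Telescope} shows that $U(t)$ has a limit $p_\infty$, and gives the first inequality. By (S2), $u_{(\rho)}$ converges locally uniformly to the homogeneous extension of $p_\infty$. This is a cone close to $p$, so Theorem \ref{Isolation} applies to it. Finally, \eqref{Recursion} gives $W_n-W_{n+1}\ge cW_n^{35/18}$, and hence $W_n\le Cn^{-18/17}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rate}]
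The frequency at $0$ is $\ST$, so $W\ge0$. After a rescaling and a normalization, Proposition \ref{Stable} applies. Normalizing once more, we may assume that $U(t)\to p\in\cF_1$. By (S2),
\begin{equation}\label{Sup}
\rho^{-7/2}\sup_{B_\rho}|u-p|\le C\|U(-\log2\rho)-p\|.
\end{equation}
This gives the logarithmic rate for every $p$, and in particular (1).

If $p\ne\uS$, then for large $n$ we may use \eqref{Loj2} or \eqref{Loj3} in \eqref{Recursion}. For $p\notin\cF_*$ we get $W_{n+1}\le(1-c)W_n$, so $W_n=O(e^{-cn})$. For $p\in\cF_*$ we get $W_n\le C\beta_n^2|\log\beta_n|$. Unless $W_n=0$, this gives $W_{n+1}\le(1-c/|\log W_n|)W_n$. Thus $|\log W_n|^2$ increases by at least $c$ at each step, and $W_n=O(e^{-c\sqrt n})$. In both cases $c$ is universal. Now (2) and (3) follow from Proposition \ref{Stable} and \eqref{Sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Strat}]
The profile at each point of $\Lambda^{HS}_{7/2}(u)$ is now unique. Let $\Sigma_1$ consist of the points where it is a normalization of $\uS$, and $\Sigma_0$ of the others.

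\smallskip
\textit{Case 1: $0\in\Sigma_0$.}

Normalize so that $u_{(\rho)}\to p\in\cF_1$, where $a_2>0$. Suppose that points $X_n\ne0$ with frequency $\ST$ tend to $0$, and that $X_n/|X_n|\to\xi$. By (S3) and the convergence $u_{(|X_n|)}\to p$, the frequency of $p$ at $\xi$ is at least $\ST$. But by \eqref{Forms}, $p$ vanishes to order $\frac32$ at the poles, to order at most $2$ on $N$, and to order at most $3$ on the rest of $S$. Hence $0$ is isolated among all points with frequency $\ST$.

\smallskip
\textit{Case 2: $0\in\Sigma_1$.}

After a rescaling and a normalization, $u(X+\cdot)$ is as close to $\uS$ in $B_1$ as we wish, for all $X\in\Sigma_1$ near $0$. Proposition \ref{Stable} and \eqref{Sup} give vectors $\nu_X\in\R^2$, close to $(0,1)$, such that
\[
\big|u(X+x)-(x\cdot\nu_X)_+^{7/2}\big|\le C|x|^{7/2}\big|\log|x|\big|^{-c}\qquad\text{for $x_3=0$ and $|x|$ small,}
\]
uniformly in $X$. Take two such points $X$ and $Y=X+\rho\xi$, with $|\xi|=1$. Comparing the two expansions at $Y+\rho x$, we obtain, with a smaller $c$,
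\[
\big|((\xi+x)\cdot\nu_X)_+-(x\cdot\nu_Y)_+\big|\le C|\log\rho|^{-c}\qquad\text{for }|x|\le1.
\]
Where $x_2\ge\frac12$, the second term is at least $\frac14$, so both terms are affine for small $\rho$. It follows that
\[
|\xi\cdot\nu_X|+|\nu_X-\nu_Y|\le C|\log\rho|^{-c}.
\]
Thus $\Sigma_1$ is, near $0$, a graph over a subset of the $x_1$-axis, and it satisfies Whitney's conditions with modulus $|\log\rho|^{-c}$. Whitney's extension theorem provides the $C^{1,\log}$ curve.
\end{proof}

\begin{rem}
In Case 2, interpolation with (S1) shows that $u_{(\rho)}\to\uS$ in $C^1$ at a logarithmic rate. So the whole free boundary in $B_\rho$ lies in $\{|x_2|\le C\rho|\log\rho|^{-c}\}$. With Case 1, this recovers \cite[Remark 1.3]{SY}.
\end{rem}

\appendix
\section{A solution with slow convergence}
Here we prove Theorem \ref{Slow}. We perturb $p_*=e_3+5e_1$ in the direction $-e_3$, which violates the constraint near the ray where $p_*$ vanishes. A ray has zero capacity, so the linearized problem does not see this violation, and it is corrected only slowly. We use a topological argument in the style of Wa\.zewski \cite{Wa} and a three-annulus argument as in \cite{Si}. Figalli and Serra \cite{FiS} found a similar slow convergence in the classical obstacle problem.

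In this appendix, all functions are also even in $x_1$. By \eqref{Forms}, $p_*=5x_1^2r^{3/2}$ on $\{x_2>0,\ x_3=0\}$, and $\mu_*:=-\Delta p_*$ has density $r^{1/2}(4r^2+15x_1^2)$ on $\cS$. Let $\cV$ be the part of $\cH_{1/2}\oplus\cH_{3/2}\oplus\cH_{5/2}$ that is even in $x_1$, and let $\Pi$ be the $L^2(\Sph)$-projection onto $\cV$.

Integration by parts gives two facts. For $q\in\operatorname{span}\{e_1,e_3\}$ and $w\in H^1(B_1)$,
\begin{equation}\label{WSplit}
\cW(q+w)=\cW(w)-2\int_{B_1}w\,\Delta q.
\end{equation}
If $w$ vanishes on $\cS$ and has trace $\sum w^k$ with $w^k\in\cH_{k+1/2}$, then
\begin{equation}\label{WModes}
\cW(w)\ge\sum(k-3)\|w^k\|^2,
\end{equation}
with equality when $w=\sum w^k$ in $B_1$.

\begin{lem}\label{Positive}
There is $\eps_0>0$ such that $\cW(u)\ge0$ for every $u\in H^1(B_1)$ with $u\ge0$ on $\cS$, $\Pi u=0$ and $\|u-p_*\|\le\eps_0$.
\end{lem}

\begin{proof}
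Otherwise there are such $u_n$ with $\|u_n-p_*\|\to0$ and $\cW(u_n)<0$. Let $q_n$ be the projection of $u_n$ onto $\operatorname{span}\{e_1,e_3\}$. For large $n$, we have $-\Delta q_n\ge\frac12\mu_*$. By \eqref{WSplit}, $c_n:=\|u_n-q_n\|$ is positive, and $w_n:=(u_n-q_n)/c_n$ satisfies
\[
\cW(w_n)+c_n^{-1}\int w_n\,d\mu_*<0.
\]
Since $w_n\ge0$ on $\cS$ and $c_n\to0$, a subsequence converges weakly in $H^1(B_1)$ to some $w$ that vanishes on $\cS$, with $\|w\|=1$ and $\cW(w)\le0$. But $w^k=0$ for $k\le3$, so $\cW(w)\ge1$ by \eqref{WModes}.
\end{proof}

\begin{lem}\label{Exist}
For each small $\delta>0$ there is a solution $u$ in $B_1$ with $W(t)\ge0$ for all $t$, such that $u=p_*-\delta e_3+o(\delta)$ in $H^1(B_1)$ as $\delta\to0$.
\end{lem}

\begin{proof}
\textit{Step 1: A family of solutions.}

For $\zeta\in\cV\oplus\R e_3$, let $w_\zeta$ minimize $I_\zeta(w)+2\int_{B_1}w\,d\mu_*$ over the functions $w\in H^1(B_1)$ with $w\ge-p_*$ on $\{x_3=0\}$, where
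\[
I_\zeta(w):=\int_{B_1}|\nabla w|^2+\int_{\partial B_1}\big(w^2-2w(\zeta+x\cdot\nabla\zeta)\big).
\]
The minimizer is unique, and it depends continuously on $\zeta$ in $H^1(B_1)$. Under interior variations, the functional is the Dirichlet energy of $p_*+w$ up to a constant. So $p_*+w_\zeta$ solves \eqref{TOP}. We claim that, as $\zeta\to0$,
\begin{equation}\label{Expansion}
\|w_\zeta-\zeta\|_{H^1(B_1)}=o(\|\zeta\|),\qquad \int w_\zeta\,d\mu_*=o(\|\zeta\|^2).
\end{equation}

Take a sequence with $\zeta/\|\zeta\|\to\hat\zeta$. The integral against $\mu_*$ is non-negative. Comparison with $w=0$ therefore shows that $w_\zeta/\|\zeta\|$ is bounded in $H^1$, and that its weak limits vanish on $\cS$. If $\varphi$ is smooth and vanishes near $\{p_*=0\}\cap\{x_3=0\}$, then $\|\zeta\|\varphi$ is eventually a competitor. Since a ray has zero capacity, such $\varphi$ are dense among the $H^1$ functions that vanish on $\cS$. In that space, $\hat\zeta$ is the unique minimizer of $I_{\hat\zeta}$. Hence $w_\zeta/\|\zeta\|$ converges weakly to $\hat\zeta$, and the energies converge. This proves \eqref{Expansion}.

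For $\xi\in\cV$ with $\|\xi\|\le\delta$, put $u_\xi:=p_*+w_{\xi-\delta e_3}$. By \eqref{WSplit}--\eqref{Expansion},
\begin{equation}\label{Initial}
u_\xi=p_*+\xi-\delta e_3+o(\delta)\ \text{ in }H^1(B_1),\qquad W_\xi(0)\le-\|\xi\|^2+o(\delta^2).
\end{equation}

\smallskip
\textit{Step 2: The choice of $\xi$.}

Suppose that every $W_\xi$ eventually becomes negative. Let $\mathcal T(\xi)$ be the set of times $T\ge0$ such that $W_\xi(T)<0$ and $\|U_\xi(t)-p_*\|<\eps_0$ on $[0,T]$. This set is an interval. If $W_\xi(0)<0$, it contains $0$; by \eqref{Initial}, this is the case when $\|\xi\|=\delta$. Otherwise, by Proposition \ref{Stable}(1), it contains the times just after the last one at which $W_\xi\ge0$. Each fixed $T$ lies in $\mathcal T(\xi)$ for an open set of $\xi$.

A partition of unity thus gives a continuous choice $T(\xi)\in\mathcal T(\xi)$, with $T(\xi)=0$ when $\|\xi\|=\delta$. By Lemma \ref{Positive}, the continuous map $\xi\mapsto\Pi U_\xi(T(\xi))$ has no zero in the ball $\{\|\xi\|\le\delta\}$. On the boundary it equals $\xi+o(\delta)$. This contradicts Brouwer's theorem.

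So $W_\xi\ge0$ at all times for some $\xi$, and then \eqref{Initial} forces $\xi=o(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Slow}]
Let $u$ be given by Lemma \ref{Exist}. By Proposition \ref{Stable}, $U(t)$ stays within $C\delta^{1/36}$ of $p_*$, and converges to a normalization $p$ of an element of $\cF_1$. The support of $\Delta p$ is a half-plane. Since $p$ is even in $x_1$ and close to $p_*$, this half-plane is $\cS$, and $p\in\operatorname{span}\{e_1,e_3\}$. Put
\[
\phi(j):=\|u_{(2^{-j})}-p\|.
\]
The function $\zeta:=p_*-\delta e_3-p$ lies in $\cH$, and $\zeta(0,1,0)\le-\delta$. Hence $\|\zeta\|\ge c\delta$. As $u-p=\zeta+o(\delta)$ in $H^1(B_1)$, we have $\phi(0)>0$ and $\phi(1)/\phi(0)\to1$ as $\delta\to0$.

We use the following linearization. Suppose that two sequences of solutions converge to $p_*$ in a ball $B_R$, and that $w_n$ are multiples of their differences, bounded in $L^2_{loc}$. By (S2), a subsequence converges weakly in $H^1_{loc}$, and strongly in $L^2(\partial B_\rho)$ for each $\rho<R$. By (S1), the limit vanishes on $\cS$, and is harmonic off $\cS$ and the positive $x_2$-axis. This axis has zero capacity, so the limit has the form $\sum w^k$ with $w^k\in\cH_{k+1/2}$.

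Fix $0<\sigma<\min\{c_0,1\}$, with $c_0$ from Theorem \ref{Rate}. We claim that for small $\delta$ and all $j\ge0$,
\[
\phi(j+1)\ge2^{-\sigma}\phi(j)>0\quad\Longrightarrow\quad\phi(j+2)\ge2^{-\sigma}\phi(j+1).
\]
If this fails along a sequence $\delta\to0$, we linearize $(u_{(2^{-j-1})}-p)/\phi(j+1)$ in $B_2$. The limit satisfies
\[
\sum\|w^k\|^2=1,\qquad \sum\big(4^{k-3-\sigma}+4^{3+\sigma-k}\big)\|w^k\|^2\le2.
\]
This is impossible, because $\sigma$ is not an integer.

Fix such a small $\delta$. By induction, $\phi(j+1)\ge2^{-\sigma}\phi(j)$ for all $j$. So the rate in Theorem \ref{Rate}(2) fails. Since $p$ is even in $x_1$ and close to $p_*$, it must be a multiple of $p_*$. We normalize $u$ so that $p=p_*$.

Finally, linearize $(u_{(2^{-j})}-p_*)/\phi(j)$ as $j\to\infty$. Since $\phi(j-i)\le2^{\sigma i}\phi(j)$ for $0\le i\le j$, every limit is defined in $\R^3$ and has $w^k=0$ for $k\ge4$. Hence $\liminf\phi(j+1)/\phi(j)\ge1$. It follows that $2^{\alpha j}\phi(j)\to\infty$ for every $\alpha>0$.
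\end{proof}

\end{document}
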